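\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Spectral projections of the $(k,a)$-generalized Laguerre operators]{Sharp $L^p$ Estimates for the Spectral Projections\\ of the $(k,a)$-Generalized Laguerre Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P20; 42B10; 33C52}

\begin{document}

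\begin{abstract}
We determine the growth rate of the $L^2\to L^p$ norms of the spectral projections of $a^{-1}(-|x|^{2-a}\Delta_k+|x|^a)$ for every root system in $\R^n$ ($n\ge2$), every multiplicity function $k\ge0$, every $a>0$ and every $2\le p\le\infty$. We also find the exact range of the Stein--Tomas theorem for the $(k,a)$-generalized Fourier transform and, for $n\ge3$, the optimal $L^p$ bounds for Dunkl spherical harmonics. All endpoints are included. The exponents are not determined by the homogeneous dimension alone, and they improve the known ones even for the Dunkl transform and the group $\Z_2^n$. The proof combines a comparison with parabolic root subsystems and dispersive estimates in which the radial variable plays the role of time.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $2\le p\le\infty$, and write $\delta=\frac12-\frac1p$. If $u\in L^2(\R^n)$ solves $(-\Delta+|x|^2)u=\lambda^2u$, then
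\begin{equation}\label{KT}
\|u\|_{L^p(\R^n)}\le C\lambda^{\max\{-\delta,\ (n\delta-1)/3,\ n\delta-1\}}\|u\|_{L^2(\R^n)}
\end{equation}
for $p\ne2(n+3)/(n+1)$, and the exponent cannot be lowered. This is the theorem of Koch and Tataru \cite{KT}. At the excluded value their bound contains a logarithm, which Jeong, Lee and Ryu \cite{JLR} removed for $n\ge3$. Two older results of the same kind are the Stein--Tomas restriction theorem \cite{To} and Sogge's bounds for spherical harmonics \cite{So}. These three estimates underlie much of the $L^p$ theory of the corresponding operators, including summability, spectral multipliers and unique continuation.

Let $\cR$ be a reduced root system in $\R^n$, which need not be crystallographic or span $\R^n$. Let $k\ge0$ be a multiplicity function and $\Delta_k$ the Dunkl Laplacian. For $a>0$, Ben Sa\"{\i}d, Kobayashi and {\O}rsted \cite{BKO} introduced the $(k,a)$-generalized Laguerre operator
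\[
H_{k,a}=a^{-1}\bigl(-|x|^{2-a}\Delta_k+|x|^a\bigr)
\]
and the associated Fourier transform $\mathcal F_{k,a}$. For $a=2$ these are the Dunkl harmonic oscillator and the Dunkl transform. Taira and Tamori \cite{TT} proved Strichartz estimates for $H_{k,a}$ in a range of parameters. In \cite[Section 1.4]{TT} they proposed the study of the spectral projections of $H_{k,a}$ and of its free counterpart.

This paper gives the optimal form of all three classical estimates for every $\cR$, $k$ and $a$.

The closest earlier results concern $a=2$. For the Dunkl transform, the Stein--Tomas argument can be run with the homogeneous dimension in place of $n$; see Dai and Ye \cite{DY}, and \cite{GSZ} for related resolvent estimates. Mandel and Oliveira e Silva \cite{MO} found a larger, sharp range for the Fourier transform of functions invariant under a product of two orthogonal groups. This corresponds to even functions for $\Z_2^2$ with half-integer multiplicities. Dai and Xu \cite{DX2} estimated spherical harmonics for $\Z_2^n$, optimally for large $p$, using the explicit intertwining operator of that group. We know of no sharp result for general reflection groups, and of no analogue of \eqref{KT} for general $(k,a)$.

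For a general group the intertwining operator is not explicit. Its positivity gives kernel bounds which involve only the homogeneous dimension, and these are in general not sharp. The true exponents also depend on the local dimensions of the measure along the intersections of the mirrors. We reach them by comparing, near each point of the sphere, the harmonics of $\cR$ with those of the subsystem orthogonal to that point. Decay estimates for the Dunkl kernel, such as those of \cite{L}, are not needed.

\subsection{Main theorem}

Throughout, $n\ge2$. Put $w(x)=\prod_{\alpha\in\cR}|\langle\alpha,x\rangle|^{k(\alpha)}$, $S=\mathbb S^{n-1}$, $L^p=L^p(\R^n;|x|^{a-2}w\,dx)$ and $L^p(S)=L^p(S;w\,d\omega)$. For a linear subspace $V\subset\R^n$ let
\[
N(V)=n+\sum_{\alpha\in\cR,\ \alpha\perp V}k(\alpha).
\]
The results are expressed through
\[
N=N(\{0\}),\qquad D=2+\frac{2(N-2)}a,\qquad d=\max_{\dim V=1}N(V),\qquad d_2=\max_{\dim V=2}N(V).
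\]
Here $D$ is the homogeneous dimension, equal to $2\sigma_{k,a}$ in the notation of \cite{TT}, and $d$ is the largest local dimension away from the origin. We have $n\le d_2\le d\le N$.

Let $\Pi_\lambda$ be the spectral projection of $2H_{k,a}$ for the interval $[\lambda^2,\lambda^2+4)$.

\begin{Theorem}\label{main}
Let $2\le p\le\infty$ and
\[
\beta=\max\Bigl\{D\delta-1,\ \ (2d-D)\delta-1,\ \ (d-D-1)\delta,\ \ \Bigl(\frac{4d}3-D\Bigr)\delta-\frac13\Bigr\}.
\]
Then $\|\Pi_\lambda\|_{L^2\to L^p}\le C\lambda^\beta$ for $\lambda\ge1$. Conversely, there is $c>0$ such that
\[
\sup_{\lambda/2\le\lambda'\le2\lambda}\|\Pi_{\lambda'}\|_{L^2\to L^p}\ge c\lambda^\beta\qquad\text{for all large }\lambda.
\]
\end{Theorem}

Let $\cH_m\subset L^2(S)$ be the space of restrictions of $\Delta_k$-harmonic homogeneous polynomials of degree $m$, and let $P_m$ be the orthogonal projection onto it. Set
\[
b=\frac2a,\qquad\nu=\frac{N-2}2,\qquad\ell_m=b(m+\nu),\qquad\rho=b^{1/2}|x|^{a/2},\qquad\omega=\frac x{|x|},
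\]
so that $D=2+2b\nu$. For a polynomial $g$ on $S$ define
\[
\cE g(x)=\rho^{-b\nu}\sum_{m}e^{-i\pi m/a}J_{\ell_m}(\rho)\,P_mg(\omega).
\]
Up to a constant factor and a dilation, $\cE g$ is the image of the measure $gw\,d\omega$ under $\mathcal F_{k,a}$ \cite{BKO}. Thus $\cE$ is the adjoint of the restriction operator, and $\cE\cE^*$ is a multiple of the spectral density of $-b|x|^{2-a}\Delta_k$ at energy $1$.

\begin{Theorem}\label{restr}
Let $2\le p\le\infty$. The estimate $\|\cE g\|_{L^p}\le C\|g\|_{L^2(S)}$ holds if and only if
\[
D\ge d\qquad\text{and}\qquad p\ge\frac{2(2D-d+1)}{2D-d-1}.
\]
\end{Theorem}

\begin{Theorem}\label{harm}
Let $n\ge3$, $2\le p\le\infty$ and
\[
\beta_S=\max\Bigl\{(d-1)\delta-\frac12,\ \ \frac{d_2-2}2\,\delta\Bigr\}.
\]
Then $\|P_m\|_{L^2(S)\to L^p(S)}\le Cm^{\beta_S}$ for $m\ge1$. For every large $M$, the reverse inequality holds with a fixed positive constant for some $m\in[M/2,2M]$.
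\end{Theorem}

\begin{Remark}\quad
\begin{itemize}
\item[(1)] For $k\equiv0$ and $a=2$ we have $D=d=d_2=n$, and the exponents are the classical ones. We claim no novelty in that case.
\item[(2)] The four terms of $\beta$ come from concentration at the origin, at another point, along a ray, and at the turning sphere $\rho=\lambda$. If $D\ge d+1$, the last one can be omitted. If $a$ is rational, each $\Pi_\lambda$ contains boundedly many eigenvalues, so Theorem \ref{main} is the optimal bound for eigenfunctions.
\item[(3)] For $a=2$ we have $D=N$. Theorem \ref{restr} then improves the range $p\ge2(N+1)/(N-1)$ exactly when $d<N$, that is, when the roots with $k(\alpha)>0$ span $\R^n$. For the root system $A_n$ in $\R^n$, for instance, $N=n+kn(n+1)$ and $d=n+kn(n-1)$.
\item[(4)] For $\Z_2^n$ with multiplicities $k_1\le\dots\le k_n$ we have $d=N-2k_1$ and $d_2=d-2k_2$. The bound of \cite{DX2} is that of Theorem \ref{harm} with $d$ in place of $d_2$. Hence it is not optimal for $2<p<2d/(d-2)$ when $k_2>0$.
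\item[(5)] The case $p=\infty$ concerns the integral kernels. The supremum of $|\Pi_\lambda(x,x')|$ has the exact growth exponent $2\beta$, and the kernel of $\cE\cE^*$ is bounded if and only if $D\ge d$.
\end{itemize}
\end{Remark}

\subsection{Key theorem}

After separation of variables, all three problems concern sums
\begin{equation}\label{sum}
v(t,\omega)=\sum_mv_m(t)Y_m(\omega),\qquad Y_m\in\cH_m,\qquad v_m''+\bigl(W_m(t)-\ell_m^2\bigr)v_m=0,
\end{equation}
with finitely many terms and real $v_m$. We write $\|Y\|^2=\sum_m\|Y_m\|_{L^2(S)}^2$, and use the measure $dt\,w\,d\omega$ on $\R\times S$.

\begin{Theorem}\label{key}
Let $R\ge1$ and $\varrho=e^t$. Let $W$ and $W_m$ be smooth real functions on $\{\varrho\le R\}$ such that
\[
|\pa_t^jW|\lesssim\varrho^2\ \ (j\ge0),\qquad W\gtrsim\varrho^2,\qquad W_m'\gtrsim\varrho^2,\qquad|W_m-W|\lesssim\varrho^2/R.
\]
Suppose that in \eqref{sum} each $\varrho^{-\ell_m}v_m$ is smooth in $\varrho^2$ up to $\varrho=0$, and that $\int_{\varrho\le R}\varrho^2v_m^2\,dt\lesssim R$. Then, for $2<p\le\infty$,
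\[
\|\varrho^{1-D\delta}v\|_{L^p(\{\varrho\le R/2\}\times S)}\lesssim R^\gamma\|Y\|,\qquad\gamma=\max\Bigl\{0,\ \frac{1-(2D-d+1)\delta}2,\ (d-D)\delta\Bigr\}.
\]
The constant depends only on $\cR$, $k$, $a$, $p$ and the constants in the hypotheses.
\end{Theorem}

\subsection{Idea of the proof}

Let $\omega_i\in S$. Multiplication by a suitable polynomial sends a harmonic of degree $m$ to a sum of harmonics of degrees $m+j$ for the subsystem $\cR\cap\omega_i^\perp$. We show that the coefficients are summable in $j$. Estimates which are insensitive to a shift of the degree therefore pass from the subsystems to $\cR$. The homogeneous dimension of each subsystem is at most $d$, and for the subsystems the bounds given by positivity suffice.

Next we restrict \eqref{sum} to a dyadic block $m\sim\mu$. Where $W\gg\mu^2$, the sum behaves like a Schr\"odinger wave on $S$ in the time variable $\tau=\int W^{-1/2}dt$. At the critical exponents every dyadic range of $\tau$ may contribute equally. The dispersion between different ranges allows us to sum them by the Stein--Weiss inequality, without a logarithm. Where $W\sim\mu^2$, we use Stein's analytic interpolation instead. Where $W\ll\mu^2$, the sum decays exponentially.

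The use of a space variable as time, and the rescaling near the turning sphere, are ideas from \cite{KT,KTZ}. The examples in Section \ref{secopt} are variants of those in \cite{KT,So}.

\subsection{Related problems}

The following questions are not answered here.
\begin{itemize}
\item Find the critical indices for Bochner--Riesz and Ces\`aro summability of the three expansions.
\item For irrational $a$, find the optimal bounds for single eigenfunctions of $H_{k,a}$.
\item Obtain pointwise asymptotics of the kernel of $\Pi_\lambda$ near the mirrors.
\end{itemize}

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\lambda$, $R$, $\mu$, $m$ and the harmonics, and $A\sim B$ if $A\lesssim B\lesssim A$. The conjugate exponent of $p$ is $p'$. The upper bounds are trivial for $p=2$, so we assume $p>2$ in their proofs. We set
\[
\nu_*=\frac{d-2}2,\qquad p_c=\frac{2(d+1)}{d-1},\qquad s=\frac{1-(d+1)\delta}2 .
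\]
Thus $s\ge0$ if and only if $p\le p_c$.

Fix a large power of two $\mu_0\ge4+4\nu+2D/b$. For $\mu=2\mu_0,4\mu_0,\dots$, \emph{the block $\mu$} is the set of degrees $\mu\le m<2\mu$. The block $\mu_0$ is $0\le m<2\mu_0$. We also fix $\psi\in C_c^\infty((\frac14,5);[0,1])$ with $\psi=1$ on $[\frac12,4]$.

\section{Preliminary}

\subsection{Dunkl spherical harmonics}

We use the following facts; see \cite{DuX}. The space $L^2(S)$ is the orthogonal sum of the $\cH_m$, and the polynomials of degree at most $m$ restrict to $\cH_0\oplus\dots\oplus\cH_m$. The spherical part of $\Delta_k$ is
\begin{equation}\label{DS}
\Delta_Sf=\Delta_{\mathbb S^{n-1}}f+\sum_{\alpha\in\cR}k(\alpha)\Bigl(\frac{\langle\nabla f,\alpha\rangle}{\langle\alpha,\omega\rangle}-\frac{|\alpha|^2}2\,\frac{f-f\circ r_\alpha}{\langle\alpha,\omega\rangle^2}\Bigr),
\end{equation}
where $\nabla$ is the tangential gradient and $r_\alpha$ is the reflection in $\alpha^\perp$. It is symmetric, equals $-m(m+2\nu)$ on $\cH_m$, and satisfies $\|\nabla f\|^2_{L^2(S)}\le-\langle\Delta_Sf,f\rangle$. By the positivity of the intertwining operator \cite{R}, the kernel of $P_m$ is
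\begin{equation}\label{ker}
P_m(\omega,\eta)=c\int_0^\pi\frac{m+\nu}\nu C_m^\nu(\cos\varphi)\,d\sigma_{\omega,\eta}(\varphi),
\end{equation}
where $\sigma_{\omega,\eta}$ is a probability measure independent of $m$. For $\nu=0$ one takes the limit.

The multiplier theorem of Dai and Xu \cite{DX1}, valid for every reflection group, gives the Littlewood--Paley inequality
\[
\|f\|^2_{L^p(S)}\lesssim\sum_j\Bigl\|\sum_m\psi_j(m)P_mf\Bigr\|^2_{L^p(S)}\qquad(2\le p<\infty)
\]
for a smooth dyadic partition of unity $\{\psi_j\}$. Each $\psi_j$ meets boundedly many blocks. By Minkowski's inequality we obtain the following principle.
\begin{itemize}
\item[(LP)] For $p<\infty$, a bound $\|\varpi(t)v\|_{L^p(I\times S)}\lesssim\|Y\|$ with a weight $\varpi$ holds for all sums \eqref{sum} as soon as it holds uniformly for sums over one block.
\end{itemize}

\begin{Lemma}\label{nik}
If $f$ is a polynomial of degree at most $\mu$, where $\mu\ge1$, and $1\le q\le p\le\infty$, then $\|f\|_{L^p(S)}\lesssim\mu^{(d-1)(1/q-1/p)}\|f\|_{L^q(S)}$.
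\end{Lemma}

\begin{proof}
Near a point $\omega_0\in S$, only the factors of $w$ with $\alpha\perp\omega_0$ can be small. Each $|\langle\alpha,\omega\rangle|$ is $\gtrsim r$ on all but a small fraction of any cap of radius $r$. By compactness, every cap of radius $r\le1$ has measure $\gtrsim r^{d-1}$. Bernstein's inequality on great circles shows that $|f|\ge\frac12\|f\|_\infty$ on a cap of radius $1/(2\mu)$. This proves the case $p=\infty$, and H\"older's inequality gives the rest.
\end{proof}

\subsection{The wave kernel on the sphere}

Let $G_\theta(\omega,\eta)=\sum_m\psi(m/\mu)^2e^{im\theta}P_m(\omega,\eta)$.

\begin{Lemma}\label{wave}
For every $\nu'\ge\nu$ we have, uniformly in $\omega,\eta\in S$ and $\mu\ge4$,
\[
\int_{-\pi}^\pi(1+\mu|\sin\theta|)^{\nu'}|G_\theta(\omega,\eta)|\,d\theta\lesssim\mu^{2\nu'}.
\]
\end{Lemma}

\begin{proof}
It suffices to take $\nu'=\nu$. By \cite[Proposition 3.3]{TT},
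\[
\nu^{-1}C_m^\nu(\cos\varphi)=\sum_\pm g_\pm(m,\varphi)e^{\pm im\varphi}+O(m^{-\infty}),\qquad|\pa_m^jg_\pm|\lesssim m^{2\nu-1-j}(1+m\sin\varphi)^{-\nu},
\]
uniformly in $\varphi\in[0,\pi]$. After repeated summation by parts, the contribution of a fixed $\varphi$ in \eqref{ker} to $G_\theta$ is at most a constant times
\[
\mu^{2\nu+1}(1+\mu\sin\varphi)^{-\nu}\sum_\pm\bigl(1+\mu\dist(\theta\pm\varphi,2\pi\Z)\bigr)^{-\nu-2}+\mu^{-\nu}.
\]
Now use $1+\mu|\sin\theta|\le(1+\mu\sin\varphi)(1+\mu\dist(\theta\pm\varphi,2\pi\Z))$, and integrate in $\theta$ and then in $\varphi$.
\end{proof}

\subsection{Separation of variables}

The measure of $L^p$ is a constant multiple of $\rho^{D-1}d\rho\,w\,d\omega$; we ignore the constant. Put $A=-b|x|^{2-a}\Delta_k$, so that $2H_{k,a}=A+\rho^2$. If $t=\log\rho$ and $u=\rho^{-b\nu}v$, then
\begin{equation}\label{sep}
\|u\|_{L^p}=\|\rho^{1-D\delta}v\|_{L^p(\R\times S)},\qquad\rho^{b\nu}Au=\rho^{-2}\bigl(-\pa_t^2+b^2(\nu^2-\Delta_S)\bigr)v .
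\end{equation}
By \cite[Corollary 3.22]{BKO}, $L^2$ has an orthogonal basis of eigenfunctions of $2H_{k,a}$ of the form
\begin{equation}\label{eig}
\rho^{\ell_m-b\nu}L_l^{(\ell_m)}(\rho^2)e^{-\rho^2/2}Y_m(\omega)\qquad(l,m\ge0),
\end{equation}
with eigenvalues $4l+2\ell_m+2$.

\begin{Lemma}\label{ode}
Let $f$ be a real solution of $f''+Qf=0$ on an interval $J$, and let $\kappa>0$.
\begin{itemize}
\item[(i)] If $|Q|\lesssim\kappa^2$ and $\kappa|J|\gtrsim1$, then $\|f'\|_{L^2(J)}\lesssim\kappa\|f\|_{L^2(J)}$ and $\|f\|_{L^\infty(J)}\lesssim\kappa^{1/2}\|f\|_{L^2(J)}$.
\item[(ii)] We have $(f'^2+Qf^2)'=Q'f^2$.
\item[(iii)] If $J=[t_0,\infty)$, $Q\le-\kappa^2$ and $f\to0$ at infinity, then $e^{\kappa t}|f(t)|$ is nonincreasing. The symmetric statement holds on $(-\infty,t_0]$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from the interpolation inequalities on subintervals of length $\sim1/\kappa$, part (ii) by differentiation, and part (iii) from the maximum principle.
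\end{proof}

\section{Comparison with parabolic subsystems}

Every point of $S$ is the center of a cap of radius at most $\frac14$ whose closure meets only the mirrors through that point. Cover $S$ by finitely many such caps $U_i$, with centers $\omega_i$. Let $\cR_i=\cR\cap\omega_i^\perp$, regarded as a root system in $\R^n$ with multiplicity $k$. We denote the objects attached to $\cR_i$ by $w_i$, $\nu_i$, $\Delta_S^i$, $\cH_m^i$, $P_m^i$ and $G^i_\theta$. Since $N(\R\omega_i)\le d$, we have $\nu_i\le\nu_*$. Hence Lemma \ref{nik} holds for $w_i$ with the same exponent, and Lemma \ref{wave} gives
\begin{equation}\label{Gi}
\sup_{\omega,\eta}\int_{-\pi}^\pi(1+\mu|\sin\theta|)^{\nu_*}|G^i_\theta(\omega,\eta)|\,d\theta\lesssim\mu^{2\nu_*}.
\end{equation}

\begin{Proposition}\label{comp}
Let $\mu>\mu_0$, and let $Y_m\in\cH_m$ for $m$ in the block $\mu$. There are $Y_m^{ij}\in\cH^i_{m+j}$ $(j\in\Z)$, which vanish unless $\mu/2\le m+j\le4\mu$, such that
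\begin{equation}\label{comp1}
\sum_{i,j}\|Y^{ij}\|\lesssim\|Y\|,\qquad\text{where }\ \|Y^{ij}\|^2=\sum_m\|Y_m^{ij}\|^2_{L^2(w_i)},
\end{equation}
and such that, for all scalars $a_m$ and all $2\le p\le\infty$,
\begin{equation}\label{comp2}
\Bigl\|\sum_ma_mY_m\Bigr\|_{L^p(S)}\lesssim\sum_{i,j}\Bigl\|\sum_ma_mY_m^{ij}\Bigr\|_{L^p(U_i,w_i)}+\mu^{(d-1)\delta-1}\Bigl\|\sum_ma_mY_m\Bigr\|_{L^2(S)}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\pi_i=\prod_{\alpha\in\cR\setminus\cR_i}|\langle\alpha,\omega\rangle|$. Since the roots come in pairs $\pm\alpha$, this is a polynomial, divisible by $\langle\alpha,\omega\rangle^2$ for each $\alpha\notin\cR_i$. It is invariant under the reflections of $\cR_i$. Fix an integer $q\ge2+\max k$ and put $\chi_i=\pi_i^q$. Then $\pi_i^{2(q-2)}w_i\lesssim w$ on $S$, while $\chi_i\sim1$ and $w\sim w_i$ on $U_i$.

Set $B_i=\Delta_S^i\chi_i-\chi_i\Delta_S$. By the invariance of $\chi_i$,
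\[
B_if=2\langle\nabla\chi_i,\nabla f\rangle+(\Delta_S^i\chi_i)f-\chi_i(\Delta_S-\Delta_S^i)f .
\]
The operator $\Delta_S^i$ obeys the usual chain rule on invariant functions, so $|\Delta_S^i\chi_i|\lesssim\pi_i^{q-2}$. The difference $\Delta_S-\Delta_S^i$ consists of the terms of \eqref{DS} with $\alpha\notin\cR_i$. Therefore
\[
|B_if|\lesssim\pi_i^{q-2}\Bigl(|\nabla f|+|f|+\sum_{\alpha\in\cR}|f\circ r_\alpha|\Bigr).
\]
If $f$ is a sum of harmonics in the block $\mu$, it follows that
\begin{equation}\label{B}
\|B_if\|_{L^2(w_i)}\lesssim\mu\|f\|_{L^2(S)},\qquad\|\chi_if\|_{L^2(w_i)}\lesssim\|f\|_{L^2(S)}.
\end{equation}

Define $Y_m^{ij}=P^i_{m+j}(\chi_iY_m)$ for $\mu/2\le m+j\le4\mu$. Then
\[
P^i_{m+j}B_iY_m=\bigl(m(m+2\nu)-(m+j)(m+j+2\nu_i)\bigr)Y_m^{ij},
\]
and the factor on the right has absolute value at least $m(|j|-2\nu)$. By \eqref{B} and Bessel's inequality,
\[
\sum_j(1+j^2)\|Y_m^{ij}\|^2_{L^2(w_i)}\lesssim\|Y_m\|^2_{L^2(S)}.
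\]
Summing in $m$ and applying the Cauchy--Schwarz inequality in $j$ gives \eqref{comp1}.

Now let $f=\sum a_mY_m$. Since $\mu_0$ is large, $\chi_if$ has degree at most $4\mu$. Thus
\[
\chi_if=\sum_j\sum_ma_mY_m^{ij}+Xf,\qquad X=P^i_{<}\chi_i,\qquad P^i_<=\sum_{m'<\mu/2}P^i_{m'}.
\]
Regard $X$ as an operator on the harmonics of the block $\mu$. It satisfies $X\Delta_S=\Delta_S^iX-P^i_<B_i$. We have $-\Delta_S\ge\mu^2$ on its domain and $0\le-\Delta_S^i\le\mu^2/2$ on its range. Multiplying on the right by $\Delta_S^{-1}$ and using \eqref{B}, we get $\|X\|\le\frac12\|X\|+C\mu^{-1}$ for the $L^2$ operator norm. Lemma \ref{nik} for $w_i$ now gives $\|Xf\|_{L^p(w_i)}\lesssim\mu^{(d-1)\delta-1}\|f\|_{L^2(S)}$. Restricting to $U_i$ and summing in $i$ proves \eqref{comp2}.
\end{proof}

\section{Estimates for one block}

In this section $v$ is a sum \eqref{sum} over one block $\mu$, and $W$ is a smooth real function independent of $m$.

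\subsection{Oscillatory region}

\begin{Proposition}\label{osc}
Let $I$ be a compact interval on which $W\ge2b^2(5\mu+\nu)^2$ and $|W'|\lesssim W^{3/2}$. Suppose that $\int_I\mathfrak e\,dt\lesssim1$, where
\[
\mathfrak e=\frac{\mu+\max_m|W_m-W|}{W^{1/2}}+\frac{|W''|}{W^{3/2}}+\frac{|W'|^2}{W^{5/2}}+\frac{\mu^2|W'|}{W^2}.
\]
Suppose that for each $m$ the bound
\begin{equation}\label{flux}
W^{1/2}v_m^2+W^{-1/2}v_m'^2\lesssim1
\end{equation}
holds at some point of $I$. Then \eqref{flux} holds on all of $I$. Moreover, if $\tau(t)>0$ is a primitive of $W^{-1/2}$ or of $-W^{-1/2}$, then
\[
\begin{cases}
\|\tau^{-s}W^{\delta/2}v\|_{L^p(I\times S)}\lesssim\|Y\|&\text{for }2<p\le p_c,\\[2pt]
\|W^{\delta/2}v\|_{L^p(I\times S)}\lesssim\mu^{-2s}\|Y\|&\text{for }p_c\le p\le\infty.
\end{cases}
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: the Liouville--Green form.} Let $t_0$ be the left endpoint of $I$. For real $m\in[0,5\mu]$ put $Q=W-b^2(m+\nu)^2\sim W$ and $\Phi(t,m)=\int_{t_0}^tQ^{1/2}$. The functions $y_\pm=Q^{-1/4}e^{\pm i\Phi}$ solve $y''+Qy=Q^{1/4}(Q^{-1/4})''y$, and their Wronskian has modulus $2$. Define $c_\pm(t)$ by $v_m=\sum c_\pm y_\pm$ and $v_m'=\sum c_\pm y_\pm'$. Variation of constants gives
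\[
|c_\pm'|\le\tfrac12Q^{-1/2}\bigl(|W_m-W|+Q^{1/4}|(Q^{-1/4})''|\bigr)(|c_+|+|c_-|)\lesssim\mathfrak e\,(|c_+|+|c_-|).
\]
Since $|W'|\lesssim W^{3/2}$, the left side of \eqref{flux} is comparable to $|c_+|^2+|c_-|^2$. Gronwall's inequality proves \eqref{flux} on $I$. The factor $(W/Q)^{1/4}$ is bounded and has derivative $O(\mathfrak e)$. Hence
\begin{equation}\label{LG}
W^{1/4}v_m=\sum_\pm c_{m,\pm}(t)e^{\pm i\Phi(t,m)},\qquad|c_{m,\pm}|\lesssim1,\qquad|c_{m,\pm}'|\lesssim\mathfrak e .
\end{equation}

\emph{Step 2: reductions.} We use $\tau$ as the variable. It ranges over an interval $J\subset(0,\infty)$ of length $O(1/\mu)$, and
\[
\|\tau^{-s}W^{\delta/2}v\|_{L^p(dt\,w\,d\omega)}=\|\tau^{-s}W^{1/4}v\|_{L^p(d\tau\,w\,d\omega)},
\]
and likewise without the factor $\tau^{-s}$. By \eqref{flux} and Lemma \ref{nik}, $|W^{1/4}v|\lesssim\mu^{(d-1)/2}\|Y\|$. This is the assertion for $p=\infty$, and H\"older's inequality reduces $p>p_c$ to $p=p_c$.

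Let $2<p\le p_c$. Then
\begin{equation}\label{SW}
0<(d-1)\delta<1,\qquad0\le s<\frac1p,\qquad2s+(d-1)\delta=\frac2p .
\end{equation}
In particular $\|\tau^{-s}\|_{L^p(J)}\lesssim1$. This settles the block $\mu_0$, so let $\mu>\mu_0$. Write $c_{m,\pm}(t)=c_{m,\pm}(t_0)+\int_{t_0}^tc_{m,\pm}'$ in \eqref{LG}. By Minkowski's inequality and $\int\mathfrak e\lesssim1$, it is enough to treat constant coefficients, which we absorb into $Y_m$. The two signs are complex conjugate, so we take the upper one.

Apply Proposition \ref{comp} with $a_m=e^{i\Phi(t,m)}$. The last term of \eqref{comp2} is harmless by \eqref{SW}. It remains to prove, uniformly in $i$ and $j$, that
\begin{equation}\label{Str}
\|\tau^{-s}T_\tau f\|_{L^p(J\times S,\,d\tau\,w_i\,d\omega)}\lesssim\|f\|_{L^2(w_i)},\qquad T_\tau=\sum_me^{i\Phi(t,m)}\psi\Bigl(\frac m\mu\Bigr)\psi\Bigl(\frac{m+j}\mu\Bigr)P^i_{m+j}.
\end{equation}
Splitting $J$ into boundedly many parts, we may assume that $\mu|J|$ is small.

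\emph{Step 3: dispersion.} Let $\tau,\tau'\in J$ correspond to $t,t'$, and put $T=|\tau-\tau'|$. We claim that
\begin{equation}\label{disp}
\|T_\tau T_{\tau'}^*\|_{L^1(w_i)\to L^\infty}\lesssim T^{-(d-1)/2}.
\end{equation}
If $\mu^2T\le1$, this follows from Lemma \ref{nik}. Let $\mu^2T\ge1$. On $[\mu/4,5\mu]$ the function $\phi(m)=\Phi(t,m)-\Phi(t',m)$ satisfies
\[
c_1\mu T\le|\phi'|\le c_2\mu T\le\tfrac12,\qquad|\phi''|\sim T,\qquad|\phi^{(l)}|\lesssim T\mu^{2-l}\quad(l\ge2),
\]
as one sees by differentiating $Q^{1/2}$ in $m$. The kernel of $T_\tau T_{\tau'}^*$ is
\[
\frac1{2\pi}\int_\R F(\theta)e^{-ij\theta}G^i_\theta(\omega,\eta)\,d\theta,\qquad F(\theta)=\int\psi(m/\mu)^2e^{i(\phi(m)-m\theta)}\,dm .
\]
For $c_1\mu T/2\le|\theta|\le2c_2\mu T$, van der Corput's lemma gives $|F|\lesssim T^{-1/2}$. By \eqref{Gi}, these $\theta$ contribute
\[
O\bigl(T^{-1/2}\mu^{2\nu_*}(\mu^2T)^{-\nu_*}\bigr)=O\bigl(T^{-(d-1)/2}\bigr).
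\]
For the other $\theta$, integration by parts gives $|F|\lesssim\mu(\mu^2T+\mu|\theta|)^{-M}$ for every $M$. Applying \eqref{Gi} on each period, we see that they contribute $O(\mu^{d-1}(\mu^2T)^{-(d-1)/2})$. This proves \eqref{disp}.

Interpolation with the $L^2$ bound yields $\|T_\tau T_{\tau'}^*\|_{L^{p'}\to L^p}\lesssim|\tau-\tau'|^{-(d-1)\delta}$. Under the conditions \eqref{SW}, the kernel $\tau^{-s}|\tau-\tau'|^{-(d-1)\delta}\tau'^{-s}$ maps $L^{p'}(0,\infty)$ to $L^p(0,\infty)$ by the Stein--Weiss inequality \cite{SW}. The $TT^*$ argument gives \eqref{Str}.
\end{proof}

\subsection{Turning region}

We use a standard one-dimensional estimate. Let $V$ range over a bounded set of real functions in $C_c^\infty(\R)$, and put $\cA=V(y)+h^2\pa_y^2$ for $0<h\le1$. Let $g_1,g_2\in C_c^\infty((0,\infty))$ be real, with $g_2(E)=\sqrt E$ near $\supp g_1$. Then, for some $\tau_0>0$,
\begin{equation}\label{1D}
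\|g_1(\cA)\|_{L^p\to L^\infty}\lesssim h^{-1/p},\qquad\|e^{i\tau g_2(\cA)/h}g_1(\cA)^2\|_{L^1\to L^\infty}\lesssim(h|\tau|)^{-1/2}\quad(|\tau|\le\tau_0).
\end{equation}
Indeed, $g_1(\cA)$ and $g_2(\cA)$ are semiclassical pseudodifferential operators with the compactly supported principal symbols $g_1(V-\xi^2)$ and $g_2(V-\xi^2)$. On the support of the first we have $V\ge V-\xi^2\gtrsim1$, so that
\[
|\pa_\xi^2g_2(V-\xi^2)|=V(V-\xi^2)^{-3/2}\gtrsim1 .
\]
The second bound in \eqref{1D} is therefore the usual short time dispersive estimate; see \cite[Chapters 10 and 14]{Z} or \cite{KTZ}.

\begin{Proposition}\label{turn}
Let $\mu>\mu_0$ and $\mu^{-1}\le\e\lesssim1$. Let $I\subset I^*$ be intervals with $|I^*|\lesssim\e$ and $\dist(I,\pa I^*)\gtrsim\e$. Suppose that on $I^*$
\[
|\pa_t^jW|\lesssim\mu^2\e^{-j}\ \ (j\ge0),\qquad|W_m-W|\lesssim\mu/\e,\qquad\int_{I^*}v_m^2\,dt\lesssim\e/\mu .
\]
Then
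\[
\mu^\delta\|v\|_{L^p(I\times S)}\lesssim\begin{cases}(\e/\mu)^s\|Y\|&\text{for }2\le p\le p_c,\\ \mu^{-2s}\|Y\|&\text{for }p_c\le p\le\infty.\end{cases}
\]
\end{Proposition}

\begin{proof}
The case $p=2$ is the hypothesis, so by H\"older's inequality it suffices to treat $p=p_c$ and $p=\infty$. Put $h=(\e\mu)^{-1}$ and $y=(t-t_0)/\e$ with $t_0\in I$. Let $\zeta(y)$ be a cutoff equal to $1$ on $I$ and supported well inside $I^*$, and set $f_m=\mu^{1/2}\zeta v_m$. In the variable $y$ we must show that
\begin{equation}\label{goal}
\Bigl\|\sum f_mY_m\Bigr\|_{L^{p_c}}\lesssim(h\mu^2)^{1/p_c}\|Y\|,\qquad\Bigl\|\sum f_mY_m\Bigr\|_{L^\infty}\lesssim\mu^{(d-1)/2}\|Y\|.
\end{equation}
Note that $(d-1)\delta=2/p$ when $p=p_c$.

\emph{Step 1: spectral localization.} Take $V=W/\mu^2$ near $\supp\zeta$, cut off outside. By the equation and Lemma \ref{ode}\,(i),
\begin{equation}\label{qm}
\|f_m\|_{L^2}\lesssim1,\qquad\|(\cA-\ell_m^2/\mu^2)f_m\|_{L^2}\lesssim h .
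\end{equation}
Here $\ell_m/\mu\in[b,3b]$. Choose $g_0\in C_c^\infty((0,\infty))$ equal to $1$ near $[b^2,9b^2]$, and $g_1,g_2$ as in \eqref{1D} with $g_1=1$ on $\supp g_0$. Write $f_m=\varphi_m+r_m$ with $\varphi_m=g_0(\cA)f_m$. By \eqref{qm} and the spectral theorem, $\|r_m\|_{L^2}+\|\cA r_m\|_{L^2}\lesssim h$. Sobolev's inequality gives
\[
\|r_m\|_{L^p}\lesssim h^{1-\delta},\qquad\|\varphi_m\|_{L^p}\lesssim h^{-\delta}.
\]
By Lemma \ref{nik} and Minkowski's inequality,
\begin{equation}\label{rem}
\Bigl\|\sum r_mY_m\Bigr\|_{L^p}\lesssim\mu^{(d-1)\delta}h^{1-\delta}\|Y\|,
\end{equation}
which is acceptable in both parts of \eqref{goal}.

For $\sum\varphi_mY_m$, the second part of \eqref{goal} follows from the first. Indeed, $\varphi_m=g_1(\cA)\varphi_m$, so by \eqref{1D} and Lemma \ref{nik} the passage from $L^{p_c}$ to $L^\infty$ costs $(h^{-1}\mu^{d-1})^{1/p_c}$, and $(d+1)/p_c=(d-1)/2$.

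From now on $p=p_c$. Apply Proposition \ref{comp} with $a_m=\varphi_m(y)$. Since $\mu^{-1}\lesssim h$, the last term of \eqref{comp2} is bounded by the right side of \eqref{rem}. It remains to estimate $F=\sum_m\varphi_mY_m^{ij}$ by $(h\mu^2)^{1/p}\|Y^{ij}\|$.

\emph{Step 2: analytic interpolation.} On $L^2(dy\,w_i\,d\omega)$ consider the commuting self-adjoint operators
\[
\mathcal M=\sum_mmP^i_m,\qquad Z=h^{-1}g_2(\cA)-\e b(\mathcal M-j+\nu),\qquad\Theta=g_1(\cA)\psi(\mathcal M/\mu).
\]
Then $F=\Theta F$, and $Z$ acts on $\varphi_mY_m^{ij}$ as $h^{-1}(\cA^{1/2}-\ell_m/\mu)$. Thus \eqref{qm} gives $\|F\|_{L^2}+\|ZF\|_{L^2}\lesssim\|Y^{ij}\|$. Decompose $F$ according to the unit spectral intervals of $Z$ and use the Cauchy--Schwarz inequality. We see that it is enough to prove
\begin{equation}\label{clu}
\|\Theta\,1_{[E,E+1)}(Z)\|_{L^2\to L^p}\lesssim(h\mu^2)^{1/p}\qquad\text{uniformly in }E\in\R .
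\end{equation}

Decrease $\tau_0$ so that $\e b\tau_0\le1$. Take a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[0,1]$ and $\supp\widehat\chi\subset[-\tau_0,\tau_0]$. Define
\[
\mathcal T_z=\frac{e^{z^2}}{\Gamma(\frac{z+1}2)}\int|\tau|^z\,\widehat\chi(\tau)e^{i\tau(Z-E)}\Theta^2\,d\tau,
\]
continued analytically in $z$. The Fourier transform of $|\tau|^z/\Gamma(\frac{z+1}2)$ is $2^{z+1}\sqrt\pi\,|\xi|^{-z-1}/\Gamma(-\frac z2)$. Hence $\mathcal T_z$ is uniformly bounded on $L^2$ for $\operatorname{Re}z=-1$. For $\operatorname{Re}z=\nu_*+\frac12$, by \eqref{1D} and \eqref{Gi}, its kernel is at most a constant times
\[
h^{-1/2}\int_{|\tau|\le\tau_0}|\tau|^{\nu_*}|G^i_{-\e b\tau}(\omega,\eta)|\,d\tau\lesssim h^{-1/2}\e^{-\nu_*-1}\mu^{\nu_*}=(h\mu^2)^{(d-1)/2}.
\]
The line $\operatorname{Re}z=0$ corresponds to the interpolation parameter $2/(d+1)=2\delta$. Stein's theorem gives $\|\Theta\chi(Z-E)\Theta\|_{L^{p'}\to L^p}\lesssim(h\mu^2)^{2/p}$, and \eqref{clu} follows by the $TT^*$ argument.
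\end{proof}

\section{Proof of the upper bounds}

In this section $K$ is a large fixed constant. Implicit constants may depend on it.

\subsection{Proof of Theorem \ref{key}}

Let $v$ be a sum over one block $\mu$. We divide $\{\varrho\le R/2\}$ into three regions, some of which may be empty.

\emph{The region $\varrho\ge K\mu$.} Suppose that $K\mu\le R/2$. We apply Proposition \ref{osc} on $K\mu\le\varrho\le R$, where $W\sim\varrho^2$ and $\mathfrak e\lesssim\mu/\varrho+\varrho/R$. On $R/2\le\varrho\le R$ we have $\int v_m^2\,dt\lesssim1/R$, so \eqref{flux} holds at some point by Lemma \ref{ode}\,(i). Taking $\tau=R^{-1}+\int_t^{\log R}W^{-1/2}\sim\varrho^{-1}$, we obtain
\begin{equation}\label{in}
\|\varrho^{s+\delta}v\|_{L^p}\lesssim\|Y\|\quad(s\ge0),\qquad\|\varrho^\delta v\|_{L^p}\lesssim\mu^{-2s}\|Y\|\quad(s\le0)
\end{equation}
on this region.

We also have, for every block,
\begin{equation}\label{mass}
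\int_{\varrho\le r_1}\varrho^2v_m^2\,dt\lesssim r_1,\qquad r_1=\min(2K\mu,R).
\end{equation}
If $K\mu>R/2$, this is the hypothesis. Otherwise integrate Lemma \ref{ode}\,(ii) over $\varrho\le r_1$. The boundary term vanishes at $\varrho=0$ and is $O(r_1)$ at $\varrho=r_1$ by \eqref{flux}. Since $W_m'\gtrsim\varrho^2$, \eqref{mass} follows.

\emph{The region $\mu/K\le\varrho\le K\mu$, for $\mu>\mu_0$.} By \eqref{mass}, Proposition \ref{turn} applies with $\e=1$ and $I^*=\{\mu/(2K)\le\varrho\le r_1\}$. As $\varrho\sim\mu$, it gives \eqref{in} on this region too.

On both regions $\mu\lesssim\varrho\le R$. We have
\[
\varrho^{1-D\delta}=\varrho^{s+\delta}\cdot\varrho^{(1-(2D-d+1)\delta)/2}=\mu^{2s}\varrho^\delta\cdot(\mu/\varrho)^{-2s}\varrho^{(d-D)\delta}.
\]
Using the first factorization for $s\ge0$ and the second for $s\le0$, we deduce from \eqref{in} that the two regions contribute $O(R^\gamma\|Y\|)$. For $p=\infty$ there is the additional factor $(\mu/\varrho)^{(d-1)/2}$.

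\emph{The region $\varrho\le\mu/K$, for $\mu>\mu_0$.} Put $r_2=\min(2\mu/K,R)$, so that $r_2\sim r_1\gtrsim1$. For $\varrho\le r_2$ we have $\ell_m^2-W_m\ge b^2\mu^2/4$. By Lemma \ref{ode}\,(iii), $\varrho^{-b\mu/2}|v_m|$ is nondecreasing there. Applying \eqref{mass} on $r_2/\sqrt2\le\varrho\le r_2$, we get
\[
|v_m|\lesssim(\sqrt2\varrho/r_2)^{b\mu/2}\qquad\text{for }\varrho\le r_2/2 .
\]
Since $b\mu/2\ge D$, Lemma \ref{nik} shows that this region contributes $O(\mu^d2^{-b\mu/4}\|Y\|)$.

\emph{The region $\varrho\le K\mu_0$, for the block $\mu_0$.} The function $z=\varrho^{-\ell_m}v_m$ solves
\[
\pa_\varrho\bigl(\varrho^{2\ell_m+1}\pa_\varrho z\bigr)=-\varrho^{2\ell_m+1}(W_m/\varrho^2)z,
\]
where $W_m/\varrho^2$ is bounded. Gronwall's inequality gives $|z|+|\pa_\varrho z|\lesssim|z(0)|$ on this region. Hence $|z|\ge|z(0)|/2$ on a fixed neighborhood of $0$, and \eqref{mass} yields $|z(0)|\lesssim1$. So $|\varrho^{1-D\delta}v|\lesssim\varrho^{D/p}\|Y\|$, which contributes $O(\|Y\|)$.

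For $p<\infty$ the theorem now follows from (LP). For $p=\infty$ we add the pointwise bounds. They are summable over the blocks, thanks to the factors $(\mu/\varrho)^{(d-1)/2}$ and $2^{-b\mu/4}$. \qed

\subsection{The upper bound in Theorem \ref{main}}

By \eqref{eig} we may assume that $\lambda$ is large. For each $m$, at most one eigenvalue $E_m=4l+2\ell_m+2$ lies in $[\lambda^2,\lambda^2+4)$. Hence every $u$ in the range of $\Pi_\lambda$ is $\rho^{-b\nu}v$, with $v$ as in \eqref{sum} and
\[
W_m=\rho^2(E_m-\rho^2),\qquad\int\rho^2v_m^2\,dt=1,\qquad\|Y\|=\|u\|_{L^2}.
\]
Only blocks with $\mu\lesssim\lambda^2$ occur. Put $W=\rho^2(\lambda^2-\rho^2)$, so that $0\le W_m-W\le4\rho^2$.

After a translation in $t$, Theorem \ref{key} applies with $\varrho=\lambda\rho$ and $R=\lambda^2/2$. By \eqref{sep},
\[
\|u\|_{L^p(\rho\le\lambda/4)}\lesssim\lambda^{D\delta-1+2\gamma}\|Y\|,
\]
and $D\delta-1+2\gamma$ is the maximum of the first three terms of $\beta$.

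For the remaining region put $y=\log(\lambda/\rho)$. It suffices to prove
\begin{equation}\label{out}
\|e^{(D\delta-1)y}v\|_{L^p(y\le2)}\lesssim\lambda^{\beta+D\delta-1}\|Y\| .
\end{equation}
For $\kappa>0$ define
\[
\Psi(\kappa)=\kappa^{-\delta}(\kappa/\lambda^4)^s\quad(s\ge0),\qquad\Psi(\kappa)=\kappa^{-\delta-2s}\quad(s\le0).
\]
Then $\Psi(\lambda^{4/3})=\lambda^{4(d\delta-1)/3}$, while $\Psi(\lambda^2)$ is $\lambda^{(d-1)\delta-1}$ or $\lambda^{2d\delta-2}$. Since $\Psi$ is a power function,
\begin{equation}\label{Psi}
\Psi(\kappa)\lesssim\lambda^{\beta+D\delta-1}\qquad\text{for }\lambda^{4/3}\lesssim\kappa\lesssim\lambda^2 .
\end{equation}

Now let $v$ be a sum over one block $\mu$, and set
\[
\kappa=\max(\mu,\lambda^{4/3}),\qquad\e=\kappa^2/\lambda^4\lesssim1 .
\]
For $0<y\le4$ we have $W\sim\lambda^4y$ and $|\pa_t^jW|\lesssim\lambda^4$.

\emph{The region $K\e\le y\le2$.} Suppose that $K\e\le2$. We apply Proposition \ref{osc} on $K\e\le y\le4$. There
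\[
\mathfrak e\lesssim y^{-1/2}+\lambda^{-2}y^{-5/2}+\e y^{-2},
\]
which has bounded integral because $\e\ge\lambda^{-4/3}$. On $2\le y\le4$ we have $\int v_m^2\,dt\lesssim\lambda^{-2}$, so \eqref{flux} holds at some point by Lemma \ref{ode}\,(i). Take $\tau=\int_0^yW^{-1/2}\sim W^{1/2}/\lambda^4$. The proposition gives $\|v/\Psi(W^{1/2})\|_{L^p}\lesssim\|Y\|$, with the additional factor $(\mu/W^{1/2})^{(d-1)/2}$ in the pointwise bound when $p=\infty$. By \eqref{Psi}, this region satisfies \eqref{out}.

Next we show that, for every block,
\begin{equation}\label{mass2}
\int_{y\le\min(2K\e,4)}v_m^2\,dt\lesssim\e/\kappa .
\end{equation}
If $K\e\ge\frac1{10}$, then $\e/\kappa\sim\lambda^{-2}$ and \eqref{mass2} follows from the normalization. Otherwise $-W_m'=2\rho^2(2\rho^2-E_m)\gtrsim\lambda^4$ on $y\le2K\e$. Integrate Lemma \ref{ode}\,(ii) over this set. The boundary term is $O(\kappa)$ by \eqref{flux}, and $\kappa/\lambda^4=\e/\kappa$.

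\emph{The region $\e/K\le y\le\min(K\e,2)$, for $\mu\ge\lambda^{4/3}$.} Here $\kappa=\mu$, $\e\mu\ge1$ and $|W_m-W|\lesssim\lambda^2\lesssim\mu/\e$. By \eqref{mass2}, Proposition \ref{turn} applies with $I^*=\{\e/(2K)\le y\le\min(2K\e,4)\}$. It gives $\|v\|_{L^p}\lesssim\Psi(\mu)\|Y\|$, as required. Each $y$ lies in this region for boundedly many blocks.

\emph{The remaining region.} This is $y\le\e/K$ if $\mu\ge\lambda^{4/3}$, and $y\le K\e$ if $\mu<\lambda^{4/3}$. We claim that on it
\begin{equation}\label{dec}
|v_m|\lesssim\kappa^{-1/2}e^{-c\kappa(\e+|y|)}
\end{equation}
with a fixed $c>0$.

In the first case, $\ell_m^2-W_m\ge b^2\kappa^2/4$ for $y\le2\e/K$. By \eqref{mass2} and Lemma \ref{ode}\,(iii), $|v_m|\lesssim\kappa^{-1/2}$ at $y=3\e/(2K)$, and $|v_m|$ decays at the rate $b\kappa/2$ as $y$ decreases from there.

In the second case $\kappa\e=1$. Lemma \ref{ode}\,(i) and \eqref{mass2} give $|v_m|\lesssim\kappa^{-1/2}$ for $|y|\le K\e$. For $y\le-\e$ we have $-W_m\ge\lambda^2(2\lambda^2\e-4)\ge\kappa^2$, and Lemma \ref{ode}\,(iii) applies. This proves \eqref{dec}.

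By \eqref{dec} and Lemma \ref{nik}, the remaining region contributes to \eqref{out} at most a constant times
\[
(\mu/\kappa)^{(d-1)\delta}\,\kappa^{d\delta-1}e^{-c\kappa^3/\lambda^4}\|Y\|.
\]
The sum of these coefficients over all blocks is $O(\lambda^{4(d\delta-1)/3})$, which is acceptable. We obtain \eqref{out} from (LP) if $p<\infty$, and by adding the pointwise bounds if $p=\infty$. \qed

\subsection{Sufficiency in Theorem \ref{restr}}

Take $\varrho=\rho$, $W=W_m=\rho^2$ and $v_m=J_{\ell_m}(\rho)$. By Weber's integral \cite[Section 13.31]{W} and the inequality $I_\ell\le I_0$ for $\ell\ge0$,
\[
\int_0^\infty J_\ell(\rho)^2e^{-\rho^2/R^2}\rho\,d\rho=\tfrac12R^2e^{-R^2/2}I_\ell(R^2/2)\lesssim R
\]
uniformly in $\ell$. So Theorem \ref{key} applies for every $R\ge1$. The conditions of Theorem \ref{restr} say precisely that $\gamma=0$. Letting $R\to\infty$ and using \eqref{sep} proves the estimate. \qed

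\subsection{The upper bound in Theorem \ref{harm}}

Apply Proposition \ref{comp} to a single harmonic. The last term of \eqref{comp2} is acceptable. It therefore suffices to prove
\begin{equation}\label{model}
\|f\|_{L^p(U_i,w_i)}\lesssim M^{\beta_S}\|f\|_{L^2(w_i)}\qquad\text{for }f\in\cH_M^i\text{ and }M\text{ large}.
\end{equation}

Write $\omega=\cos r\,\omega_i+\sin r\,\eta$, with $\eta$ in the unit sphere $S'$ of $\omega_i^\perp\cong\R^{n-1}$. We shall use Theorem \ref{key} on $S'$, for the root system $\cR_i$ and $a=2$. This is allowed because $n-1\ge2$. The parameters of this system are
\[
D'=N(\R\omega_i)-1\le d-1,\qquad\nu'=\frac{D'-2}2,\qquad d'\le\min(D',d_2-1).
\]
We have $w_i\,d\omega=\sin^{D'-1}r\,dr\,w_i(\eta)\,d\eta$ and
\begin{equation}\label{polar}
\Delta_S^i=\pa_r^2+(D'-1)\cot r\,\pa_r+(\sin r)^{-2}\Delta_{S'} .
\end{equation}
Separation of variables gives
\[
f=(\sin r)^{-\nu'}\sum_{m\le M}v_mY_m(\eta),\qquad v_m=c_m(\sin r)^{m+\nu'}C_{M-m}^{m+\nu'+1/2}(\cos r).
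\]
Put $R^2=(M+\nu')(M+\nu'+1)$ and $\varrho=e^t=2R\tan(r/2)$, so that $\pa_t=\sin r\,\pa_r$. Then \eqref{polar} becomes
\[
v_m''+\bigl(W-(m+\nu')^2\bigr)v_m=0,\qquad W=R^2\sin^2r=\varrho^2\Bigl(1+\frac{\varrho^2}{4R^2}\Bigr)^{-2}.
\]
Choose $c_m$ so that $\int\sin^2r\,v_m^2\,dt=1$. Then $\|Y\|=\|f\|_{L^2(w_i)}$, and the functions $R^{-1/2}v_m$ satisfy the hypotheses of Theorem \ref{key} with $W_m=W$. On $U_i$ we have $\varrho\le R/2$ and $\sin r\sim\varrho/R$. Hence
\[
\|f\|_{L^p(U_i,w_i)}\lesssim R^{D'\delta-1}\|\varrho^{1-D'\delta}v\|_{L^p(\varrho\le R/2)}\lesssim R^{\max\{D'\delta-1/2,\ (d'-1)\delta/2\}}\|Y\| .
\]
This proves \eqref{model}. \qed

\section{Optimality}\label{secopt}

Let $\omega_0\in S$, and let $U_0$ be a cap of small radius $r_0$ around $\omega_0$ whose closure meets only the mirrors through $\omega_0$. Let $\Delta_S^0$ be the operator attached to $\cR\cap\omega_0^\perp$. By \eqref{DS},
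\begin{equation}\label{loc}
\|(\Delta_S-\Delta_S^0)g\|_{L^2(S)}\lesssim\|\nabla g\|_{L^2(S)}+\|g\|_{L^2(S)}\qquad\text{for }g\in C_c^\infty(U_0).
\end{equation}
Fix an even function $\zeta\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ near $0$. Choose $\omega_0$ with $N(\R\omega_0)=d$, and let $r$ denote the distance to $\omega_0$. For $\mu\ge1$ put $g_\mu=\zeta(\mu r/r_0)$. Its support has measure $\sim\mu^{1-d}$. By \eqref{polar} and \eqref{loc}, $\|\Delta_Sg_\mu\|_{L^2(S)}\lesssim\mu^2\|g_\mu\|_{L^2(S)}$.

\subsection{The lower bound in Theorem \ref{main}}

Suppose that $f\ne0$ satisfies
\[
\|(2H_{k,a}-\lambda^2)f\|_{L^2}\le\Lambda\|f\|_{L^2},\qquad1\le\Lambda\le\lambda^2/8,
\]
and that its support has measure $\mathcal V$. At least three quarters of $\|f\|^2_{L^2}$ lies in the spectral interval $[\lambda^2-2\Lambda,\lambda^2+2\Lambda]$, which is covered by $O(\Lambda)$ intervals of length $4$. Since $\|f\|_{L^{p'}}\le\mathcal V^\delta\|f\|_{L^2}$, duality gives
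\begin{equation}\label{low}
\sup_{\lambda/2\le\lambda'\le2\lambda}\|\Pi_{\lambda'}\|_{L^2\to L^p}\gtrsim\Lambda^{-1/2}\mathcal V^{-\delta}.
\end{equation}
We take
\begin{equation}\label{test}
f=\rho^{-b\nu}\zeta\bigl(\e^{-1}\log(\rho/\rho_0)\bigr)e^{i\Phi(t)}g_\mu(\omega),\qquad0<\e\le1,
\end{equation}
for which $\mathcal V\sim\rho_0^D\e\mu^{1-d}$. If $\rho_0\le\lambda/2$, let $\Phi'=W^{1/2}$ with $W=\rho^2(\lambda^2-\rho^2)$. Then $|\Phi'|+|\Phi''|\lesssim\lambda\rho_0$ on the support, and \eqref{sep} allows
\begin{equation}\label{width}
\Lambda=C\rho_0^{-2}\bigl(\lambda\rho_0\e^{-1}+\e^{-2}+\mu^2\bigr).
\end{equation}
If $\rho_0=\lambda$, let $\Phi=0$. Then $|W|\lesssim\lambda^4\e$ on the support, and the first term in the parentheses is replaced by $\lambda^4\e$. With $K$ large and fixed, we make four choices:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccc|cc|c}
\rho_0&\e&\mu&\Lambda&\mathcal V&\Lambda^{-1/2}\mathcal V^{-\delta}\\ \hline
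K/\lambda&1&1&\lambda^2/K&\lambda^{-D}&\lambda^{D\delta-1}\\
\lambda/2&K/\lambda^2&\lambda^2/K&\lambda^2/K&\lambda^{D-2d}&\lambda^{(2d-D)\delta-1}\\
\lambda/2&1&\lambda&1&\lambda^{D-d+1}&\lambda^{(d-D-1)\delta}\\
\lambda&\lambda^{-4/3}&\lambda^{4/3}&\lambda^{2/3}&\lambda^{D-4d/3}&\lambda^{(4d/3-D)\delta-1/3}
\end{array}
\]
The last three columns hold up to constants. Those in the column $\Lambda$ do not depend on $K$, so $\Lambda\le\lambda^2/8$ in every row. Now \eqref{low} proves the lower bound. \qed

\subsection{Necessity in Theorem \ref{restr}}

Let $\cE_\xi g(\rho,\omega)=\cE g(\xi\rho,\omega)$. For $f\in C_c^\infty(\R^n\setminus\{0\})$, the Plancherel theorem for the Hankel transform gives
\[
\|f\|^2_{L^2}=\int_0^\infty\|\cE_\xi^*f\|^2_{L^2(S)}\,\xi^{D-1}d\xi,\qquad\cE_\xi^*Af=\xi^2\cE_\xi^*f .
\]
Suppose that $\cE$ is bounded from $L^2(S)$ to $L^p$, and that $\|(A-1)f\|_{L^2}\le\Lambda\|f\|_{L^2}$ with $\Lambda\le\frac14$. Most of the integral comes from $|\xi^2-1|\le2\Lambda$. Hence $\|f\|^2_{L^2}\lesssim\Lambda\|f\|^2_{L^{p'}}$, and so $\Lambda^{1/2}\mathcal V^\delta\gtrsim1$.

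Use \eqref{test} with $\Phi=\rho$. Then \eqref{width} holds with $\lambda=1$. Let $\rho_0\to\infty$. The choice $(\e,\mu)=(1,\rho_0^{1/2})$ gives $\Lambda\sim\rho_0^{-1}$ and $\mathcal V\sim\rho_0^{D-(d-1)/2}$. This forces $(2D-d+1)\delta\ge1$, and in particular $\delta>0$. The choice $(\e,\mu)=(K/\rho_0,\rho_0/K)$ gives $\Lambda\sim1/K$ and $\mathcal V\sim\rho_0^{D-d}$, which forces $D\ge d$. \qed

\subsection{The lower bound in Theorem \ref{harm}}

Suppose that $\|(\Delta_S+M^2)g\|_{L^2(S)}\le\Lambda M\|g\|_{L^2(S)}$ with $1\le\Lambda\le M/8$. Arguing as for \eqref{low}, we find $m\in[M/2,2M]$ such that
\[
\|P_m\|_{L^2(S)\to L^p(S)}\gtrsim\Lambda^{-1/2}\|g\|_{L^2(S)}/\|g\|_{L^{p'}(S)} .
\]
First take $g=\zeta(Mr/K-1)e^{iMr}$. By \eqref{polar} and \eqref{loc}, we may take $\Lambda=CM/K$. The support of $g$ has measure $\sim M^{1-d}$, so we obtain the lower bound $M^{(d-1)\delta-1/2}$.

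Next let $V$ be a plane with $N(V)=d_2$. Choose a new point $\omega_0\in V\cap S$ such that every root orthogonal to $\omega_0$ is orthogonal to $V$. Let $z=x_1+ix_2$, where $x_1,x_2$ are orthonormal coordinates on $V$. Then $z^M$ is a harmonic of degree $M$ for $\cR\cap\omega_0^\perp$. Take $g=\zeta(r/r_0)z^M$. Since $|z|^2=1-\dist(\omega,V)^2$ on $S$, we have
\[
\int_{U_0}|z|^{qM}w\,d\omega\sim\int_S|g|^qw\,d\omega\sim M^{-(d_2-2)/2}\qquad(1\le q\le2).
\]
By the product rule and \eqref{loc}, we may take $\Lambda\sim1$. This gives the lower bound $M^{(d_2-2)\delta/2}$ and completes the proof. \qed

\end{document}
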